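\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vs}{\varepsilon}
\newcommand{\inl}{\int_{-\pi}^{\pi}}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\theoremstyle{definition}
\newtheorem{den}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of the extensions of Rosenblatt's theorems on the
prediction error for deterministic stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a deterministic stationary sequence with spectral density $f$, the error
$\si_n^2(f)$ of the best linear prediction from $n$ past values tends to zero.
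Rosenblatt found the rate in two cases, and Babayan, Ginovyan and Taqqu extended
both results. If $f$ is supported by finitely many intervals, then
$\sqrt[n]{\si_n(f)}$ tends to the transfinite diameter of the spectrum.
If $\si_{n+1}(f)/\si_n(f)\to1$, then $\si_n^2(fg)/\si_n^2(f)$ tends to the
geometric mean of $g$ for a class of factors $g$ with zeros and poles.
We give short elementary proofs of both extensions in full generality.
The first is obtained by moving the zeros of the optimal polynomial, with no
Remez-type inequality and no equilibrium measure. The second follows from one
pointwise inequality, applied to $g$ and to $1/g$.
\end{abstract}

\section{Introduction}

\subsection{The prediction problem}

Consider a centered second-order stationary sequence $X(t)$, $t\in\mathbb Z$,
with spectral density $f$ on $\Lambda:=[-\pi,\pi]$. Its one-step
\emph{prediction error} from a past of length $n$ is
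\[
\si_n^2(f):=\min_{c_1,\dots,c_n\in\mathbb C}
\mathbb E\Big|X(0)-\sum_{k=1}^nc_kX(-k)\Big|^2 .
\]
By the Kolmogorov--Szeg\H o theorem \cite[p.~44]{GS}, $\si_n^2(f)\to2\pi G(f)$.
Here the \emph{geometric mean} is
\[
G(f):=\exp\Big\{\frac1{2\pi}\inl\ln f(\la)\,d\la\Big\}
\]
if $\ln f$ is integrable, and $G(f):=0$ otherwise. The sequence is
\emph{deterministic} if $G(f)=0$, and \emph{nondeterministic} if $G(f)>0$.

In the deterministic case one asks how fast $\si_n(f)$ tends to zero.
Rosenblatt \cite{Ros} obtained an exponential rate for densities that are
positive and continuous on an arc and vanish elsewhere. He obtained a power
rate for a particular family of densities with very flat isolated zeros.
Later work is surveyed in Babayan and Ginovyan \cite{BG2}.

\paragraph{Some notation.}
We write $\mathbb T$ for the unit circle and $\mu$ for Lebesgue measure.
A spectral density is a nonnegative function $f\in L^1(\Lambda)$ with
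$\|f\|_1>0$. Its \emph{support} is $S_f:=\{\la\in\Lambda:f(\la)>0\}$, and the
corresponding \emph{spectrum} is $E_f:=\{e^{i\la}:\la\in S_f\}$.
The transfinite diameter of a compact set $F$ is denoted by $\tau(F)$.
A positive sequence $\{a_n\}$ is \emph{weakly varying} if $a_{n+1}/a_n\to1$.
The class $B_+^-$ consists of the Riemann integrable functions on $\Lambda$
that lie between two positive constants.

\subsection{The extensions of Rosenblatt's results}

Our subject is the two main results of Babayan, Ginovyan and Taqqu \cite{BGT}.
A version of the first is due to Babayan \cite{Bb}.

\begin{TA}[{\cite[Theorem 3.1]{BGT}}]
If the support of a spectral density $f$ is a finite union of intervals, then
\[
\lim_{n\to\infty}\sqrt[n]{\si_n(f)}=\tau(\ol E_f).
\]
\end{TA}

\begin{TB}[{\cite[Theorem 4.1]{BGT}}]
Let $f$ be a spectral density for which $\{\si_n(f)\}$ is weakly varying.
Let $g=ht_1/t_2$, where $h\in B_+^-$ and $t_1,t_2\not\equiv0$ are nonnegative
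trigonometric polynomials. If $fg\in L^1(\Lambda)$, then
\[
\lim_{n\to\infty}\frac{\si_n^2(fg)}{\si_n^2(f)}=G(g)>0 .
\]
\end{TB}

\begin{rem}
The statement in \cite{BGT} also assumes $G(f)=0$, which is not needed.
Its condition on $fg$ is read here as integrability, as in the restatement
\cite[Theorem B]{BG1}. It also describes $g$ as the density of a nondeterministic
process. For integrable $g$ this is the assertion $G(g)>0$, which we prove
whether or not $g$ is integrable.
\end{rem}

The proof of Theorem A in \cite{BGT} quotes its key step, a Remez-type
inequality of Mazurkiewicz \cite{Maz}. The theorem also belongs to the
regularity theory of Erd\H os and Tur\'an \cite{ET}, Widom \cite{W1}, and Stahl
and Totik \cite{ST}, which works with such inequalities or with equilibrium
measures (see Simon \cite{Sim}). We keep the level set used in \cite{BGT}, but
stretch it onto the whole spectrum and carry the zeros of the optimal polynomial
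along. The stretching map is adapted from the classical proof, by a contraction,
of P\'olya's lower bound for capacity in terms of length
(see Ransford \cite[Section 5.3]{Ran}).

The proof of Theorem B in \cite{BGT} takes six lemmas and the Fej\'er--Riesz
theorem. The factors $h$, $t_1$ and $1/t_2$ are attached one at a time. Each needs
an upper and a lower estimate, and weak variation must be recovered between the
stages. Earlier, comparison theorems of this kind were obtained within the theory
of orthogonal polynomials by Nevai \cite{N}, M\'at\'e, Nevai and Totik \cite{MNT},
and Rakhmanov \cite{Rak}. In particular, \cite{MNT} treats almost everywhere
positive $f$ and requires no Riemann integrability. Borichev, Kononova and Sodin
\cite{BKS} showed that the condition $\ln g\in L^1(\Lambda)$ alone is not enough.

Our proof of Theorem B has one lemma, which does not involve $f$: some polynomial
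$q$ with $q(0)=1$ satisfies $|q|^2g\le e^{\vs}G(g)$. Multiplying a trial
polynomial by $q$ gives the upper estimate, and the same step for $1/g$ gives
the lower one. No factorization theorem, orthogonal polynomials or intermediate
densities are needed, and weak variation enters only in the final passage to
the limit.

The two ingredients have precedents. Multiplication by a fixed polynomial
appears in \cite[Lemmas 4.1 and 4.2]{BGT}. Our lemma is a form of the upper bound
in Szeg\H o's theorem for the uniform norm (see Widom \cite{W2} and Buchecker,
Eichinger and Zinchenko \cite{BEZ}). We prove it directly from the Weierstrass
theorem, using Szeg\H o's device of exponentiating an analytic function with a
given real part. The simplification lies in the fact that this one-sided bound
yields the whole theorem.

Section \ref{s2} recalls two formulas for the prediction error. Theorem A is
proved in Section \ref{s3} and Theorem B in Section \ref{s4}. These two sections
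are independent.

\section{Formulas for the prediction error}\label{s2}

Let $\mathcal Q_n$ be the set of monic polynomials of degree $n$, and let
$\mathcal Q_n^*$ be the set of polynomials $p$ of degree at most $n$ with
$p(0)=1$. The isometry $X(t)\leftrightarrow e^{it\la}$ gives
\begin{equation}\label{min}
\si_n^2(f)=\min_{p\in\mathcal Q_n}\inl|p(e^{i\la})|^2f(\la)\,d\la
=\min_{p\in\mathcal Q_n^*}\inl|p(e^{i\la})|^2f(\la)\,d\la .
\end{equation}
The minima agree because $p(z)\mapsto z^n\ol{p(1/\bar z)}$ maps $\mathcal Q_n$
onto $\mathcal Q_n^*$ and preserves $|p|$ on $\mathbb T$. They are attained by
orthogonal projection, and they are positive because a nonzero polynomial has
finitely many zeros. Below, an algebraic polynomial that is combined with a
function of $\la$ is evaluated at $z=e^{i\la}$.

\section{The extension of Rosenblatt's first theorem}\label{s3}

\subsection{Preliminaries}

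For a nonempty compact set $F\subset\mathbb C$ put
\[
m_n(F):=\inf_{p\in\mathcal Q_n}\max_{z\in F}|p(z)| .
\]
By Fekete's classical theorem, the Chebyshev constant of $F$ exists and equals
its transfinite diameter (see \cite[Section 5.5]{Ran}):
\begin{equation}\label{fek}
\lim_{n\to\infty}\sqrt[n]{m_n(F)}=\tau(F).
\end{equation}
We use this only to identify the limit in Theorem A.

Isolated points of $S_f$ may be discarded in that theorem. They do not affect
$\si_n(f)$. They do not affect $\tau(\ol E_f)$ either, since
$m_n(F)\le m_n(F\cup\{w\})\le2m_{n-1}(F)$ when $F\cup\{w\}\subset\mathbb T$.
So throughout this section $S_f$ is a finite union of intervals, and its closure
consists of disjoint intervals $I_j=[a_j,b_j]$ with $a_j<b_j$, $1\le j\le k$.

\subsection{A two-sided estimate}

Theorem A follows from the next result by taking $n$th roots and using
\eqref{fek}.

\begin{thm}\label{t3}
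There are numbers $L_n\to1$ such that, for all large $n$,
\[
\frac{m_n(\ol E_f)}{nL_n^n}\le\si_n(f)\le\|f\|_1^{1/2}\,m_n(\ol E_f).
\]
\end{thm}

\subsection{Proof of Theorem \ref{t3}}

\begin{lem}\label{l3}
Let $A\subset\Lambda$ be closed, and let $L\ge1$ satisfy
$\mu(I_j)\le L\mu(A\cap I_j)$ for all $j$. Then
\[
m_n(\ol E_f)\le L^n\max_{\la\in A}|p(e^{i\la})|
\quad\text{for every }p\in\mathcal Q_n .
\]
\end{lem}

\begin{proof}
Define
\[
\varphi(\la):=a_j+\frac{\mu(I_j)}{\mu(A\cap I_j)}\,\mu(A\cap[a_j,\la]),
\qquad\la\in I_j .
\]
Put $\varphi(\la):=\la$ elsewhere in $\Lambda$, and extend $\varphi$ to
$\mathbb R$ by $\varphi(\la+2\pi)=\varphi(\la)+2\pi$. This function is
nondecreasing and $L$-Lipschitz, and it maps each $I_j$ onto itself. It has the
same value at $\la\in I_j$ as at a nearest point of $A\cap I_j$. Hence
$\varphi(A\cap I_j)=I_j$.

We claim that, for real $\la,\theta$ and $\rho\ge0$,
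\begin{equation}\label{lip}
|e^{i\varphi(\la)}-\rho e^{i\varphi(\theta)}|\le L\,|e^{i\la}-\rho e^{i\theta}|.
\end{equation}
Shifting $\theta$ by a multiple of $2\pi$, we may assume that
$x:=|\la-\theta|/2\le\pi/2$. Then $y:=|\varphi(\la)-\varphi(\theta)|/2$ is at most
$\min\{Lx,\pi\}$. Concavity of the sine on $[0,\pi]$ gives
$0\le\sin y\le L\sin(y/L)\le L\sin x$. The squares of the two moduli in
\eqref{lip} are $(1-\rho)^2+4\rho\sin^2y$ and $(1-\rho)^2+4\rho\sin^2x$, so the
claim follows.

Now write $p(z)=\prod_{l=1}^n(z-\rho_le^{i\theta_l})$ and set
$\widetilde p(z):=\prod_{l=1}^n(z-\rho_le^{i\varphi(\theta_l)})$.
Every point of $\ol E_f$ has the form $e^{i\varphi(\la)}$ with $\la\in A$, and
there $|\widetilde p(e^{i\varphi(\la)})|\le L^n|p(e^{i\la})|$ by \eqref{lip}.
Since $\widetilde p\in\mathcal Q_n$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The upper bound is immediate from \eqref{min}. For the lower bound, let
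$p_n\in\mathcal Q_n$ attain the first minimum in \eqref{min}, and put
\[
A_n:=\{\la\in\Lambda:|p_n(e^{i\la})|\le n\si_n(f)\}.
\]
Chebyshev's inequality gives $\int_{\Lambda\setminus A_n}f\,d\la\le n^{-2}$.
Therefore
\[
\mu(S_f\setminus A_n)\le\mu\{\la:0<f(\la)<1/n\}+1/n\to0 .
\]
Thus $L_n:=\max_j\mu(I_j)/\mu(A_n\cap I_j)$ is finite for large $n$ and tends
to $1$. Lemma \ref{l3} yields $m_n(\ol E_f)\le L_n^n\,n\si_n(f)$.
\end{proof}

\section{The extension of Rosenblatt's second theorem}\label{s4}

\subsection{Preliminaries}

We single out the properties of $g$ that the proof uses. Condition (b) is of the
kind used in \cite{N,MNT}.

\begin{den}\label{adm}
A nonnegative function $g$ on $\Lambda$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $\ln g$ is integrable and is continuous at almost every point;
\item[(b)] for some polynomial $r(z)=\prod_{j=1}^m(1-e^{-i\la_j}z)$ with real
$\la_j$ and $m\ge0$, the functions $|r|^2g$ and $|r|^2/g$ are bounded on the set
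where $r\ne0$.
\end{itemize}
\end{den}

If $g$ is admissible, then $0<G(g)<\infty$, the function $1/g$ is admissible,
and $G(1/g)=1/G(g)$.

The function $g=ht_1/t_2$ of Theorem B is admissible. Indeed, $h$ is Riemann
integrable and hence continuous almost everywhere, $\ln h$ is bounded, and
$\ln t_1$, $\ln t_2$ have only finitely many singularities, all logarithmic.
This gives (a). For (b), take as the $\la_j$ the zeros of $t_1t_2$ in
$(-\pi,\pi]$, repeated according to multiplicity.

\subsection{A two-sided estimate}

\begin{thm}\label{t4}
Let $g$ be admissible and let $\vs>0$. There is an integer $\nu\ge0$, depending
only on $g$ and $\vs$, such that
\begin{equation}\label{two}
e^{-\vs}G(g)\,\si_{n+\nu}^2(f)\le\si_n^2(fg)\le e^{\vs}G(g)\,\si_{n-\nu}^2(f)
\end{equation}
for all $n>\nu$ and every spectral density $f$ with $fg\in L^1(\Lambda)$.
\end{thm}

Theorem B follows at once. If $\{\si_n(f)\}$ is weakly varying, then
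$\si_{n\pm\nu}(f)/\si_n(f)\to1$ for each fixed $\nu$. Divide \eqref{two} by
$\si_n^2(f)$, let $n\to\infty$, and then let $\vs\to0$.

\subsection{An auxiliary lemma}

\begin{lem}\label{l4}
Let $g$ be admissible and let $\vs>0$. There is a polynomial $q$ with $q(0)=1$
such that $|q|^2g\le e^{\vs}G(g)$ almost everywhere on $\Lambda$.
\end{lem}

\begin{proof}
Take $r$ from Definition \ref{adm} and put $u:=\ln(|r|^2g)$, with $u:=-\infty$
where $r=0$. Then $u$ is bounded above and continuous almost everywhere. Its mean
value over $\Lambda$ is $\ln G(g)$, because $\inl\ln|1-e^{i\la}|\,d\la=0$.

The continuous periodic functions
\[
u_l(\la):=\sup_{\theta\in\Lambda}\big\{u(\theta)-l\,|e^{i\theta}-e^{i\la}|\big\},
\qquad l=1,2,\dots,
\]
majorize $u$, and they decrease to $u$ at each of its continuity points in
$(-\pi,\pi)$. By monotone convergence their mean values tend to $\ln G(g)$.
Approximate one of them uniformly from above by the Weierstrass theorem. This
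gives a real trigonometric polynomial $v\ge u$ with mean value $c<\ln G(g)+\vs$.

Write $v=c+s+\bar s$, where $s$ collects the positive frequencies of $v$. Thus
$s$ is an algebraic polynomial with $s(0)=0$, and almost everywhere
\[
|re^{-s}|^2g=e^{u-v+c}\le e^c<e^{\vs}G(g).
\]
Since $e^{s}(1-s/N)^N\to1$ uniformly on $\mathbb T$, the polynomial
$q:=r\,(1-s/N)^N$ has the required properties for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

\begin{proof}
Let $q$ and $\widetilde q$ be the polynomials given by Lemma \ref{l4} for $g$ and
for $1/g$, and let $\nu$ be the larger of their degrees.
If $p\in\mathcal Q_{n-\nu}^*$, then $pq\in\mathcal Q_n^*$, so by \eqref{min}
\[
\si_n^2(fg)\le\inl|p|^2\,|q|^2g\,f\,d\la\le e^{\vs}G(g)\inl|p|^2f\,d\la .
\]
If $p\in\mathcal Q_n^*$, then $p\widetilde q\in\mathcal Q_{n+\nu}^*$, so
\[
\si_{n+\nu}^2(f)\le\inl|p|^2\,\frac{|\widetilde q|^2}{g}\,fg\,d\la
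\le\frac{e^{\vs}}{G(g)}\inl|p|^2fg\,d\la .
\]
Minimizing over $p$ in each inequality gives \eqref{two}.
\end{proof}

\subsection{Examples}

The argument proves the conclusion of Theorem B for every admissible $g$.

\begin{exa}
Let $g=h|t|^\alpha$, where $h\in B_+^-$, $\alpha\in\mathbb R$, and
$t\not\equiv0$ is a trigonometric polynomial or a polynomial in the variable
$\la$. Then $g$ is admissible: in forming $r$, repeat each zero of $t$ in
$\Lambda$ sufficiently often. Hence $\si_n^2(fg)/\si_n^2(f)\to G(g)$ whenever
$\{\si_n(f)\}$ is weakly varying and $fg\in L^1(\Lambda)$. This recovers the later
extensions to power-type singularities in \cite[Theorems 4.1, 4.2 and 4.4]{BG1}.
\end{exa}

\begin{exa}
Rosenblatt's densities $f_a$, $a>0$, satisfy $\si_n^2(f_a)\sim C_an^{-a}$ with
$C_a>0$, and $f_a(\la)=O(e^{-a\pi/|\la|})$ as $\la\to0$ (see \cite{Ros} and
\cite[Section 1]{BG1}). Take $g(\la)=|\la|^\alpha$ with any real $\alpha$. Then
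$f_ag$ is integrable and $G(g)=(\pi/e)^\alpha$, so
\[
\si_n^2(f_ag)\sim(\pi/e)^\alpha\,C_a\,n^{-a}\quad\text{as }n\to\infty .
\]
\end{exa}

\end{document}
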